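\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Uq}{U_q(\mathfrak{su}(1,1))}
\newcommand{\W}{{}_8W_7}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF A BILINEAR GENERATING FUNCTION}\\[3mm]
{\large\bf FOR ASKEY-WILSON POLYNOMIALS}\\[8mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Koelink and Van der Jeugt found a bilinear generating function for
Askey-Wilson polynomials whose sum is a product of two very-well-poised
${}_8\varphi_7$-series. Their proof takes as input the representation
theory of $\Uq$ and the nonsymmetric Poisson kernel of the Al-Salam and
Chihara polynomials. We give a short proof that assumes neither. Two
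orthonormal bases of polynomials on a square are related by an orthogonal
matrix, and their terms of highest degree show that this matrix is
independent of one parameter of the measure. This gives a finite bilinear
identity. A limit case of the identity evaluates the Poisson kernel, and
its generating function is then the theorem.
\end{abstract}

{\small
\noindent 2020 Mathematics Subject Classification: 33D45, 33D50, 33D15.\\[1mm]
\noindent Keywords: Askey-Wilson polynomials, bilinear generating
functions, Poisson kernels, orthogonal polynomials in two variables.
}

\section{Introduction}

Many identities for basic hypergeometric orthogonal polynomials were
discovered by decomposing tensor products of representations of quantum
algebras. This paper concerns one of them, the bilinear generating function
of Koelink and Van der Jeugt \cite[Theorem~3.3]{KV2}. It expands a product
of two very-well-poised $\W$-series in the products
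$p_j(x;a,b,c,d|q)\,p_j(y;a',b',c',d'|q)$ of Askey-Wilson polynomials, where
$ab=a'b'$ and $cd=c'd'$, and its coefficients are again $\W$-series. Its
classical ancestor is Bateman's expansion of a product of two Bessel
functions.

The proof in \cite{KV2} has two substantial ingredients. The first is the
convolution formula of \cite[\S4]{KV1}, which comes from the spectral
analysis of an element of $\Uq$ in a tensor product of two discrete series
representations, together with the Clebsch-Gordan decomposition of that
product. The second is the evaluation of the nonsymmetric Poisson kernel of
the Al-Salam and Chihara polynomials by Askey, Rahman and Suslov
\cite[\S14]{ARS}, followed by one of Bailey's transformations for the
$\W$-series. This kernel was also evaluated by Ismail and Stanton \cite{IS},
using moment representations, and by Van der Jeugt and Jagannathan
\cite{VJ}, using the same tensor product and the Nassrallah-Rahman integral.
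Groenevelt \cite[\S8]{G} later recovered the generating function from an
integral identity involving Askey-Wilson functions, again in the setting of
quantum algebra representations.

Here both ingredients are replaced by one finite identity, which is proved
by linear algebra. The technique is as follows. We take from \cite{KV1} a
measure on the square $[-1,1]^2$, with parameters $\rho,c,d$, and two
families of polynomials. Integrating in the two possible orders shows that
both families are orthogonal. After normalisation they are therefore
related, in each total degree $N$, by an orthogonal matrix. This matrix is
determined by the terms of degree $N$, and these contain $c$ and $d$ only
through the product $cd$. So the same matrix serves for $(c,d)$ and for
$(c',d')$ when $cd=c'd'$, and it cancels from a scalar product. We never
compute it. The resulting identity is Proposition~\ref{basic}, the goal of
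section~2.

In section~3 the identity is used twice. At a point where the Askey-Wilson
polynomials reduce to products, its limit for $N\to\infty$ is the
$\W$-formula for the Poisson kernel, already in the form that is needed
(Proposition~\ref{kernel}). At a general point, multiplication by $t^N$ and
summation over $N$ gives the bilinear generating function
(Theorem~\ref{main}). The results we quote are the symmetry and
orthogonality of the Askey-Wilson polynomials and two standard linear
generating functions, one of which serves only for a growth estimate. No
transformation or integral representation of a $\W$-series is used. We end
with the limit $q\uparrow1$.

The reading of the convolution formula as a change of basis for orthogonal
polynomials in two variables is due to Koelink and Van der Jeugt
\cite{KV1}, who relate this point of view to earlier work of Dunkl. The
measure also occurs as the law of two steps of a Markov chain, see
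Szab{\l}owski \cite{Sz}. Comparison of leading terms is a standard device
for orthogonal polynomials in several variables \cite{DX}, and the final
assembly of three Poisson kernels follows \cite{KV2}. What we add is the
observation that leading terms make the quantum algebra unnecessary, and the
derivation of the Poisson kernel from the finite identity.

\section{Polynomials related to a measure on the square}

Throughout, $0<q<1$ and $q$-series are written as in \cite{GR}. A sign $\pm$
inside a $q$-shifted factorial stands for the product over all choices of
signs. For $z\in\mathbb C\setminus\{0\}$ put
\[
\mu(z)=\tfrac12(z+z^{-1}),\qquad \|z\|=\max(|z|,|z|^{-1}),
\]
and let $\Omega=\{1,q^{-1},q^{-2},\dots\}$. Our estimates rest on the
following consequence of $\sum q^l<\infty$.
\begin{itemize}
\item[(B)] The products $\prod_{l\in S}(1-\gamma q^l)$ are bounded,
uniformly in $S\subseteq\{0,1,2,\dots\}$ and locally uniformly in
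$\gamma\in\mathbb C$. For $\gamma\notin\Omega$ the same holds for their
reciprocals.
\end{itemize}

We first list the standard facts that are needed; see \cite{AW} and
\cite[\S14.1, \S14.8]{KLS}. With $x=\mu(z)$, the Askey-Wilson polynomial is
\begin{equation}\label{def}
p_n(x;a,b,c,d)=a^{-n}\sum_{k=0}^n
\frac{(q^{-n},abcdq^{n-1};q)_k}{(q;q)_k}\,q^k\,
(az^{\pm1};q)_k\,(abq^k,acq^k,adq^k;q)_{n-k},
\end{equation}
where we drop the base $q$ from the notation. It is a polynomial in
$x,a,b,c,d$, symmetric in $a,b,c,d$. At $z=a$ only the term $k=0$ survives:
\begin{equation}\label{value}
p_n(\mu(a);a,b,c,d)=a^{-n}(ab,ac,ad;q)_n .
\end{equation}
On $[-1,1]$ write $z=e^{i\theta}$, $0\le\theta\le\pi$, and
$d\omega(x)=(q,z^{\pm2};q)_\infty\,d\theta/2\pi$. If $a,b,c,d$ have modulus
less than $1$ and are real or occur in conjugate pairs, then
\begin{equation}\label{orth}
\int_{-1}^1\frac{p_j(x)\,p_l(x)\,d\omega(x)}
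{(az^{\pm1},bz^{\pm1},cz^{\pm1},dz^{\pm1};q)_\infty}
=\delta_{j,l}\,
\frac{(q,abcdq^{j-1};q)_j\,(abcdq^{2j};q)_\infty}
{(abq^j,acq^j,adq^j,bcq^j,bdq^j,cdq^j;q)_\infty}.
\end{equation}
The case $c=d=0$ says that the Al-Salam and Chihara polynomials
$R_n(x;a,b)=p_n(x;a,b,0,0)$ satisfy
\begin{equation}\label{orthR}
\int_{-1}^1R_mR_n\,d\nu(x;a,b)=\delta_{m,n}\,(q,ab;q)_n,\qquad
d\nu(x;a,b)=\frac{(ab;q)_\infty\,d\omega(x)}{(az^{\pm1},bz^{\pm1};q)_\infty}.
\end{equation}
Their generating function is
\begin{equation}\label{gf}
\sum_{n=0}^\infty R_n(x;a,b)\frac{s^n}{(q;q)_n}
=\frac{(as,bs;q)_\infty}{(sz^{\pm1};q)_\infty}
=\prod_{l=0}^\infty\frac{1-(a+b)sq^l+abs^2q^{2l}}{1-2xsq^l+s^2q^{2l}},
\qquad |s|\,\|z\|<1 .
\end{equation}
Finally, the generating function of Ismail and Wilson \cite{IW}, read
coefficientwise, is
\[
p_n(x;a,b,c,d)=(q;q)_n\sum_{k=0}^n
\frac{(az,bz,cdq^{n-k};q)_k\,(c/z,d/z,abq^k;q)_{n-k}}{(q;q)_k\,(q;q)_{n-k}}
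\,z^{n-2k}.
\]
We use it only to conclude from (B) that
\begin{equation}\label{growth}
|p_n(\mu(z);a,b,c,d)|\le C\,(n+1)\,\|z\|^n ,
\end{equation}
where, for fixed $z$, the constant $C$ is uniform for $a,b,c,d$ in a bounded
set.

Now let $x_1=\mu(z_1)$ and $x_2=\mu(z_2)$. The two families of polynomials
are
\begin{align*}
U_{m,n}(x_1,x_2;c,d)&=R_m(x_1;\rho z_2,\rho/z_2)\,R_n(x_2;c,d),\\
V_{j,n}(x_1,x_2;c,d)&=p_j(x_2;\rho z_1,\rho/z_1,c,d)\,
R_n(x_1;\rho cq^j,\rho dq^j),
\end{align*}
and we put
\[
u_{m,n}=(q,\rho^2;q)_m\,(q,cd;q)_n,\qquad
v_{j,n}=(q,\rho^2,cd,\rho^2cdq^{j-1};q)_j\,(q,\rho^2cdq^{2j};q)_n .
\]

\begin{prop}\label{bases}
Let $\rho,c,d\in(0,1)$.\\
(i) $U_{m,n}$ and $V_{m,n}$ are real polynomials in $(x_1,x_2)$ of total
degree at most $m+n$. Their homogeneous parts of degree $m+n$ depend on $c$
and $d$ only through $cd$.\\
(ii) Each of the two families is orthogonal, with squared norms $u_{m,n}$
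and $v_{j,n}$ respectively, for the positive measure on $[-1,1]^2$ given by
\begin{equation}\label{measure}
\frac{(\rho^2,cd;q)_\infty\,d\omega(x_1)\,d\omega(x_2)}
{(\rho z_1^{\pm1}z_2^{\pm1},cz_2^{\pm1},dz_2^{\pm1};q)_\infty}.
\end{equation}
\end{prop}

\begin{proof}
(i) The product in \eqref{gf} shows that, for fixed $ab$, $R_n(x;a,b)$ is a
polynomial in $x$ and $a+b$ of total degree at most $n$, and that its
coefficient of $x^n$ does not depend on $a$ or $b$. This deals with the
three factors $R$; in the first of them $a+b=2\rho x_2$, $ab=\rho^2$, and
$c,d$ do not occur. For the remaining factor use \eqref{def} with $c$ in the
role of $a$:
\[
p_j=c^{-j}\sum_{k=0}^j
\frac{(q^{-j},\rho^2cdq^{j-1};q)_k}{(q;q)_k}\,q^k\,(cdq^k;q)_{j-k}
\cdot(cz_2^{\pm1};q)_k\,(c\rho q^kz_1^{\pm1};q)_{j-k}.
\]
After the dot stands a product of $j$ factors $1-2c\kappa x_i+c^2\kappa^2$,
each $\kappa$ being of the form $q^l$ or $\rho q^l$. So the degree is at
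most $j$, and in the part of degree $j$ these factors contribute $c^j$,
which cancels $c^{-j}$.

(ii) The measure equals $d\nu(x_1;\rho z_2,\rho/z_2)\,d\nu(x_2;c,d)$. For
the $U_{m,n}$, apply \eqref{orthR} first in $x_1$ and then in $x_2$. For the
$V_{j,n}$, integrate first in $x_2$. In that variable \eqref{measure} is the
Askey-Wilson weight with parameters $\rho z_1,\rho/z_1,c,d$, so by
\eqref{orth} the integral of $p_jp_l$ is
\[
\delta_{j,l}\,(q,\rho^2,cd,\rho^2cdq^{j-1};q)_j\;
d\nu(x_1;\rho cq^j,\rho dq^j).
\]
Now apply \eqref{orthR} in $x_1$.
\end{proof}

\begin{prop}\label{basic}
Let $\rho,c,d,c',d'\in\mathbb C$ with $cd=c'd'$ and
$\rho^2,\,cd,\,\rho^2cd\notin\Omega$. For all $N\ge0$ and
$x_1,x_2,y_1,y_2\in\mathbb C$,
\begin{multline}\label{finite}
\sum_{m+n=N}\frac{U_{m,n}(x_1,x_2;c,d)\,U_{m,n}(y_1,y_2;c',d')}{u_{m,n}}\\
=\sum_{j+n=N}\frac{V_{j,n}(x_1,x_2;c,d)\,V_{j,n}(y_1,y_2;c',d')}{v_{j,n}}.
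\end{multline}
\end{prop}

\begin{proof}
First let $\rho,c,d,c',d'\in(0,1)$. Let $\mathcal P_N$ be the space of real
polynomials in two variables of total degree at most $N$, and
$\mathcal H_N$ the orthogonal complement of $\mathcal P_{N-1}$ in
$\mathcal P_N$ for the measure \eqref{measure}. There are exactly
$\dim\mathcal P_N$ pairs of indices with sum at most $N$. By
Proposition~\ref{bases} the corresponding members of either family are an
orthogonal basis of $\mathcal P_N$, and so those with index sum $N$ are an
orthogonal basis of $\mathcal H_N$. Divide the latter by their norms and
collect them in column vectors $\mathbf U$ and $\mathbf V$. Then
\[
\mathbf V(x_1,x_2;c,d)=M\,\mathbf U(x_1,x_2;c,d),\qquad M^TM=I,
\]
for a real matrix $M$. The same relation holds between the homogeneous parts
of degree $N$. Those of the entries of $\mathbf U$ are linearly independent,
because $\mathcal H_N\cap\mathcal P_{N-1}=\{0\}$. Hence the parts of degree
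$N$ determine $M$. These parts, like the norms, are the same for $(c,d)$ and
for $(c',d')$ by Proposition~\ref{bases}(i). So $M$ is the same too, and
\[
\mathbf V(x_1,x_2;c,d)^T\,\mathbf V(y_1,y_2;c',d')
=\mathbf U(x_1,x_2;c,d)^T\,M^TM\,\mathbf U(y_1,y_2;c',d'),
\]
which is \eqref{finite}.

Every complex solution of $cd=c'd'$ has the form
$(c,d,c',d')=(\alpha\beta,\gamma\delta,\alpha\gamma,\beta\delta)$. With
denominators cleared, \eqref{finite} is a polynomial identity in
$\rho,\alpha,\beta,\gamma,\delta,x_1,x_2,y_1,y_2$. It holds when these lie
in $(0,1)$, hence it holds everywhere.
\end{proof}

\begin{rema}
In \cite{KV1} the entries of $M$ are Clebsch-Gordan coefficients of $\Uq$,
and they are computed as $q$-Hahn polynomials. The argument of \cite{KV2}
needs only that $M$ is orthogonal and independent of $c/d$. These are the
two properties obtained above.
\end{rema}

\section{Kernels related to Al-Salam and Chihara polynomials}

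For $cd=c'd'\notin\Omega$ the nonsymmetric Poisson kernel is
\[
K_t(z,c,d;w,c',d')=\sum_{n=0}^\infty
\frac{R_n(\mu(z);c,d)\,R_n(\mu(w);c',d')}{(q,cd;q)_n}\,t^n .
\]
By \eqref{growth} it converges absolutely for $|t|\,\|z\|\,\|w\|<1$. With
$\lambda=cdt/zw$ we also define
\begin{align}
&\Phi_t(z,c,d;w,c',d')\notag\\
&\quad=\frac{(ct/w,dt/w,c't/z,d't/z;q)_\infty}{(\lambda;q)_\infty}\;
\W\Bigl(\frac\lambda q;\frac cz,\frac dz,\frac{c'}w,\frac{d'}w,
\frac t{zw};q,tzw\Bigr)\label{PhiW}\\
&\quad=\sum_{k=0}^\infty
\frac{(c/z,d/z,c'/w,d'/w,t/zw;q)_k}{(q,cd,\lambda q^{k-1};q)_k}\,(tzw)^k
\notag\\
&\qquad\qquad\times
\frac{(ctq^k/w,dtq^k/w,c'tq^k/z,d'tq^k/z;q)_\infty}
{(\lambda q^{2k};q)_\infty}.\label{Phi}
\end{align}
The two expressions agree term by term, by the definition of $\W$ and
\[
\frac{1-\lambda q^{2k-1}}{1-\lambda/q}\,
\frac{(\lambda/q;q)_k}{(\lambda;q)_\infty}
=\frac1{(\lambda q^{k-1};q)_k\,(\lambda q^{2k};q)_\infty}.
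\]

\begin{prop}\label{kernel}
(i) For $0<|\zeta|<1$ and $a,b\in\mathbb C$,
\[
\lim_{n\to\infty}\zeta^nR_n(\mu(\zeta);a,b)
=\frac{(a\zeta,b\zeta;q)_\infty}{(\zeta^2;q)_\infty},\qquad
|\zeta^nR_n(\mu(\zeta);a,b)|\le
\frac{(-|a\zeta|,-|b\zeta|;q)_\infty}{(q,|\zeta|^2;q)_\infty}.
\]
(ii) If $cd=c'd'$, $\;cd,\lambda\notin\Omega$ and $|t|\,\|z\|\,\|w\|<1$, then
\begin{equation}\label{poisson}
(tz/w,tw/z,t/zw;q)_\infty\,K_t(z,c,d;w,c',d')=\Phi_t(z,c,d;w,c',d').
\end{equation}
\end{prop}

The limit in (i) is classical \cite{AI}, and (ii) is the formula of Askey,
Rahman and Suslov in the form used in \cite{KV2}. We prove both.

\begin{proof}
(i) Replace $s$ by $\zeta s$ in \eqref{gf}, with $z=\zeta$. The right hand
side becomes $F(s)/(1-s)$, where
$F(s)=(a\zeta s,b\zeta s;q)_\infty/(qs,\zeta^2s;q)_\infty$. Thus
$\zeta^nR_n/(q;q)_n$ is the $n$-th partial sum of the Taylor series of $F$,
taken at $s=1$. That series is majorised coefficientwise by the one of
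$(-|a\zeta|s,-|b\zeta|s;q)_\infty/(qs,|\zeta|^2s;q)_\infty$, which converges
at $s=1$. Both claims follow.

(ii) We may assume $t\ne0$. Choose $\rho$ with $\rho^2=t/zw$ and put
$z_1=\rho z$, $w_1=\rho w$. Then
\[
z_1w_1=t,\qquad z_1^2=tz/w,\qquad w_1^2=tw/z,\qquad \rho^2cd=\lambda,
\]
and $\rho$, $z_1$, $w_1$, $tzw$ all have modulus less than $1$. Take
$(x_1,x_2,y_1,y_2)=(\mu(z_1),\mu(z),\mu(w_1),\mu(w))$ in \eqref{finite}.
Since $\rho z=z_1$ and $\rho/z_1=1/z$, formula \eqref{value} gives
\[
R_m(x_1;\rho z,\rho/z)=z_1^{-m}(\rho^2;q)_m,\qquad
p_j(x_2;\rho z_1,\rho/z_1,c,d)=z^j(\rho^2,c/z,d/z;q)_j,
\]
and similarly for $y_1,y_2$. So \eqref{finite}, multiplied by $t^N$, reads
\begin{align*}
&\sum_{m+n=N}\frac{(\rho^2;q)_m}{(q;q)_m}\,
\frac{R_n(x_2;c,d)\,R_n(y_2;c',d')}{(q,cd;q)_n}\,t^n\\
&\quad=\sum_{j+n=N}
\frac{(c/z,d/z,c'/w,d'/w,\rho^2;q)_j}{(q,cd,\lambda q^{j-1};q)_j}\,(tzw)^j\\
&\qquad\qquad\times
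\frac{z_1^nR_n(x_1;\rho cq^j,\rho dq^j)\;w_1^nR_n(y_1;\rho c'q^j,\rho d'q^j)}
{(q,\lambda q^{2j};q)_n}.
\end{align*}
Let $N\to\infty$, with $n$ fixed on the left and $j$ fixed on the right.
Dominated convergence applies. On the left the terms are bounded multiples
of those of $K_t$, and on the right they are $O(|tzw|^j)$ uniformly in $N$,
by (B) and (i). The left hand side tends to
$K_t\,(t/zw;q)_\infty/(q;q)_\infty$. By (i), with $\rho z_1=t/w$ and
$\rho w_1=t/z$, the right hand side tends to the series \eqref{Phi} divided
by $(q,tz/w,tw/z;q)_\infty$.
\end{proof}

We can now prove the bilinear generating function. In its statement each
$\W$-series is read together with the products in front of it, as in
\eqref{Phi}, and
\begin{equation}\label{pik}
(bt/a';q)_k\,(a't/b)^k=\prod_{l=0}^{k-1}(a't/b-t^2q^l).
\end{equation}
This only fills in removable singularities, such as $a'=0$.

\begin{theo}[Koelink and Van der Jeugt]\label{main}
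Let $a,b,c,d,a',b',c',d',t\in\mathbb C$, $x=\mu(z)$ and $y=\mu(w)$, with
\[
ab=a'b',\qquad cd=c'd',\qquad |t|\,\|z\|\,\|w\|<1,\qquad |a't|<|b|,
\]
and suppose that none of $ab$, $cd$, $abcd$, $bb't$, $bb'cdt$, $cdt/zw$ lies
in $\Omega$. Then
\begin{align}
&\sum_{j=0}^\infty H_j\,p_j(x;a,b,c,d)\,p_j(y;a',b',c',d')\,t^j\notag\\
&\quad=\frac{(btw^{\pm1},ct/w,dt/w,b'tz^{\pm1},c't/z,d't/z;q)_\infty}
{(bb't,tz/w,tw/z,t/zw,cdt/zw;q)_\infty}\notag\\
&\qquad\times\W(bb't/q;\,bz,b/z,b'w,b'/w,bt/a';\,q,a't/b)\notag\\
&\qquad\times\W(cdt/qzw;\,c/z,d/z,c'/w,d'/w,t/zw;\,q,tzw),\label{result}
\end{align}
where
\begin{align*}
H_j&=\frac{(bc'q^jt,b'cq^jt,bd'q^jt,b'dq^jt;q)_\infty}
{(bb'cdq^{2j}t;q)_\infty\,(q,ab,cd,abcdq^{j-1};q)_j}\\
&\qquad\times
\W(bb'cdq^{2j-1}t;\,bcq^j,bdq^j,b'c'q^j,b'd'q^j,bt/a';\,q,a't/b).
\end{align*}
All the series converge absolutely.
\end{theo}

The hypotheses hold when $z=e^{i\theta}$ and $w=e^{i\phi}$ are on the unit
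circle, $t$ and the eight parameters have modulus less than $1$, and
$|a't/b|<1$. That case is \cite[Theorem~3.3]{KV2}. The extension to a wider
range of parameters is noted there after the theorem.

\begin{proof}
We begin with convergence. If $|a't/b|<r<1$, the product \eqref{pik} has
modulus at most $r^k(-|t|^2/r;q)_\infty$. By (B), the other factors in the
$k$-th term of $H_j$ are bounded in $j$ and $k$. So the $H_j$ are bounded,
and by \eqref{growth} the terms on the left of \eqref{result} are
$O\bigl((j+1)^2(|t|\,\|z\|\,\|w\|)^j\bigr)$. The two series on the right
have terms $O(r^k)$ and $O(|tzw|^k)$. All these bounds are locally uniform
in $t$ and the parameters, so both sides are continuous in the parameters
and holomorphic in $t$. By varying $a'$ and $b'$, with $a=a'b'/b$, we may
therefore assume $a'b'\ne0$. The admissible $t$ form a disc about $0$ with
at most finitely many nonzero points removed, so it suffices to compare
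Taylor series at $t=0$.

Choose $\rho$ with $\rho^2=ab$ and write
$(a,b)=(\rho z_1,\rho/z_1)$, $(a',b')=(\rho w_1,\rho/w_1)$. Take
$(x_1,x_2,y_1,y_2)=(\mu(z_1),x,\mu(w_1),y)$ in \eqref{finite}, multiply by
$t^N$ and sum over $N$. As power series in $t$,
\begin{align}
&K_t(z_1,\rho z,\rho/z;w_1,\rho w,\rho/w)\;K_t(z,c,d;w,c',d')\notag\\
&\quad=\sum_{j=0}^\infty
\frac{p_j(x;a,b,c,d)\,p_j(y;a',b',c',d')\,t^j}{(q,ab,cd,abcdq^{j-1};q)_j}\,
K_t(z_1,\rho cq^j,\rho dq^j;w_1,\rho c'q^j,\rho d'q^j).\label{three}
\end{align}
Multiply by $(tz_1/w_1,tw_1/z_1,t/z_1w_1;q)_\infty$. By \eqref{poisson} for
small $t$, each kernel with arguments $z_1,w_1$ turns into $\Phi_t$. Since
$z_1w_1=a'/b$, formula \eqref{PhiW} gives, for $fg=f'g'$,
\begin{multline*}
\Phi_t(z_1,\rho f,\rho g;w_1,\rho f',\rho g')\\
=\frac{(b'ft,b'gt,bf't,bg't;q)_\infty}{(bb'fgt;q)_\infty}\,
\W(bb'fgt/q;\,bf,bg,b'f',b'g',bt/a';\,q,a't/b).
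\end{multline*}
On the right of \eqref{three} we have
$(f,g,f',g')=(cq^j,dq^j,c'q^j,d'q^j)$, which produces $H_j$. On the left we
have $(f,g,f',g')=(z,1/z,w,1/w)$, which produces the first $\W$-series of
\eqref{result} and the factor
$(b'tz^{\pm1},btw^{\pm1};q)_\infty/(bb't;q)_\infty$. By \eqref{poisson}, the
remaining factors on the right of \eqref{result} are exactly
$K_t(z,c,d;w,c',d')$.
\end{proof}

The theorem allows $d=d'=0$, so it contains the generating function for
continuous dual $q$-Hahn polynomials \cite[Corollary~3.4]{KV2}. The
generating function for continuous Hahn polynomials
\cite[Theorem~2.3]{KV2} is a case of the multiplication formula
\cite[Theorem~2.6]{KV2}. As an identity between power series, that formula
is one more limit of \eqref{finite}.

\begin{coro}
Suppose that none of $\gamma$, $\gamma'$, $\gamma+\gamma'$ lies in
$\{0,-1,-2,\dots\}$. As formal power series in $r$,
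\[
{}_2F_1\Bigl({\alpha,\beta\atop\gamma};r\Bigr)\,
{}_2F_1\Bigl({\alpha',\beta'\atop\gamma'};r\Bigr)
=\sum_{j=0}^\infty
\frac{E_j(\alpha,\alpha')\,E_j(\beta,\beta')\,r^j}
{j!\,(\gamma,\gamma',\gamma+\gamma'+j-1)_j}\,
{}_2F_1\Bigl({\alpha+\alpha'+j,\beta+\beta'+j\atop\gamma+\gamma'+2j};r\Bigr),
\]
where $E_j$ is the polynomial
\[
E_j(\alpha,\alpha')=(\gamma,\alpha+\alpha')_j\;
{}_3F_2\Bigl({-j,\gamma+\gamma'+j-1,\alpha\atop\gamma,\alpha+\alpha'};1\Bigr).
\]
\end{coro}

\begin{proof}
Let $q$ be close to $1$. In \eqref{finite}, with $x_i=\mu(z_i)$ and
$y_i=\mu(w_i)$, take $\rho=q^{\gamma/2}$, $cd=c'd'=q^{\gamma'}$ and
\[
z_1=w_1=L,\quad z_2=q^\alpha L/\rho,\quad w_2=q^\beta L/\rho,\quad
c=q^{\alpha'}z_2,\quad c'=q^{\beta'}w_2 .
\]
Divide by $L^{2N}$ and let $L\to\infty$. By \eqref{gf} and the $q$-binomial
theorem, $z^{-n}R_n(\mu(z);Az,B/z)\to(A;q)_n$ as $z\to\infty$. Together with
\eqref{def}, with $\rho/L$ in the role of $a$, this gives
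\begin{align*}
L^{-m-n}U_{m,n}(x_1,x_2;c,d)&\to
(q^\alpha/\rho)^n(q^\alpha;q)_m(q^{\alpha'};q)_n,\\
L^{-j-n}V_{j,n}(x_1,x_2;c,d)&\to
\rho^{-j}(q^\gamma,q^{\alpha+\alpha'};q)_j\,(q^{\alpha+\alpha'+j};q)_n\;
{}_3\varphi_2\Bigl({q^{-j},q^{\gamma+\gamma'+j-1},q^\alpha\atop
q^\gamma,q^{\alpha+\alpha'}};q,q\Bigr),
\end{align*}
and the same with $\beta,\beta'$ for the factors in $y_1,y_2$. Now let
$q\uparrow1$, using $(q^\alpha;q)_n/(1-q)^n\to(\alpha)_n$. The powers of
$1-q$ cancel in every term, and what remains is the equality of the
coefficients of $r^N$.
\end{proof}

\end{document}
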